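# Sharp limits of single-step drift and minorization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Qin and Hobert asked how good a convergence rate can be deduced from single-step drift and minorization conditions. We prove that, for every Markov chain, a bound that uses only the parameters of these conditions cannot certify a gap larger than $\varepsilon\Pi(C)$, the minorization constant times the stationary mass of the small set. This strengthens their main theorem, is attained, and is nontrivial on discrete spaces. We also find the optimal bound exactly for reversible non-negative definite chains. We find its gap up to absolute constants for reversible chains and, when $\varepsilon\beta\le 1/2$, for arbitrary chains. Finally, we find the optimal $L^2$ bound for reversible non-negative definite chains. It improves the known bounds by an unbounded factor.

## 1. Setting and previous results

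Let $P$ be a Markov kernel on a countably generated space $\mathsf X$. A *certificate* for $P$ with parameters $(\lambda,K,\varepsilon,\beta)\in[0,1)\times[1,\infty)\times(0,1]^2$ consists of a measurable set $C$, a measurable $V:\mathsf X\to[1,\infty)$ and a probability measure $\nu$ such that

$$PV\le \lambda V1_{C^c}+K1_C,\qquad P(x,\cdot)\ge\varepsilon\nu\quad(x\in C),\qquad \nu(C)\ge\beta .$$

These are conditions (A1)–(A3) of Qin and Hobert [QH]. They imply that $P$ has a unique stationary law $\Pi$ and that

$$\rho_*(P):=\sup_x\limsup_{n\to\infty}d_{\rm TV}(\delta_xP^n,\Pi)^{1/n}<1$$

[Ba, Theorem 1.1]. Call $P$ *reversible* if it is self-adjoint on $L^2(\Pi)$, and *positive* if it is also non-negative definite.

For fixed parameters, let

$$\rho_{\rm pos}\le\rho_{\rm rev}\le\rho_{\rm all}$$

be the suprema of $\rho_*(P)$ over positive, reversible and arbitrary kernels having a certificate with those parameters. These are the best possible bounds that depend only on the parameters. In [QH] they are written $\rho^{(N)}_{\rm opt},\rho^{(R)}_{\rm opt},\rho_{\rm opt}$.

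For a given $P$, take the smallest of the three classes that contains $P$, and take the infimum of its bound over all certificates of $P$. The result is the chain-specific optimal bound $\rho^*_{\rm opt}(P)$. It is set to $1$ if there is no certificate. Let $\varepsilon_C$ be the supremum of the minorization constants valid on $C$, or $0$ if there are none.

If $\lambda=0$, then $C=\mathsf X$ and all three bounds equal $1-\varepsilon$, by Doeblin's bound and the example $(1-\varepsilon)I+\varepsilon\Pi$. Theorem 1 below is then immediate. From now on assume $\lambda>0$, and put

$$\kappa=\log\frac1\lambda,\qquad m=1+\frac{\log K}{\kappa},\qquad M=\frac{K-\varepsilon}{1-\varepsilon},\qquad \alpha=1+\frac{\log M}{\kappa},$$

with $M=\infty$ if $\varepsilon=1$.

The best previous results that I know of are the following.

**Chain-specific bound.** The main theorem of [QH] (Theorem 9) states that

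$$\rho^*_{\rm opt}(P)\ge\inf_{C:\,\Pi(C)>0}(1-\varepsilon_C)^{1/\lfloor1/\Pi(C)\rfloor}.\tag{1}$$

The right side vanishes on every discrete space. Whether this can be overcome is left open in [QH, §4].

**Positive chains.** For $\varepsilon<1$,

$$\max\{\lambda,(1-\varepsilon)^{1/\lfloor\alpha\rfloor}\}\le\rho_{\rm pos}\le\max\{\lambda,(1-\varepsilon)^{1/\alpha}\}.\tag{2}$$

The lower bound is [QH, Theorem 5]. The upper bound is due to Baxendale [Ba], building on [RT]. Jerison [J] obtains the same rate with a better prefactor. Taghvaei and Mehta [TM] bound the $L^2$ gap below by $(1-\lambda)/(1+2(K-\lambda)/\varepsilon)$.

**Other chains.** Baxendale bounds $\rho_{\rm rev}$ and $\rho_{\rm all}$ from above, and Bednorz [Be] improves the second bound. As $\varepsilon\to0$ with the other parameters fixed, the gaps they certify for arbitrary chains are $O(\varepsilon^3)$. For $\varepsilon=1$ and fixed $K>1$, $\beta<1$, [Ba, §3.1] shows that the order $(1-\lambda)^3$ is optimal. Finding good estimates of $\rho_{\rm rev}$ and $\rho_{\rm all}$ is the other problem left open in [QH, §4].

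In related work, Hervé and Ledoux [HL] describe the second eigenvalue of a given kernel through the roots of a renewal equation. Brown and Khare [BK] obtain minimax rates under the stronger hypothesis that $PV$ is bounded on all of $\mathsf X$.

## 2. New results

**Theorem 1.** For every kernel $P$ that has a certificate,

$$\boxed{\ \rho^*_{\rm opt}(P)\ \ge\ 1-\sup_C\ \varepsilon_C\,\Pi(C).\ }$$

More precisely, for each certificate of $P$, the optimal bound for the class of $P$ at those parameters is at least $1-\varepsilon\Pi(C)$.

This implies (1), because $1-\varepsilon p\ge(1-\varepsilon)^p\ge(1-\varepsilon)^{1/\lfloor1/p\rfloor}$. The first inequality is strict for $0<p<1$.

The bound is attained. Let $P=(1-a)I+a\Pi$, with $0<a<1$ and $\Pi$ uniform on at least $1/a$ points. Then $\varepsilon_C=a$ whenever $|C|\ge2$, and both sides equal $1-a$. Here (1) gives $0$.

**Corollary.**

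(a) Let $P_n(x,\cdot)=N(x/2,\frac34I)$ be the Gaussian autoregression on $\mathbb R^n$, whose true rate is $1/2$. Then $\rho^*_{\rm opt}(P_n)\ge1-3^{-n/2}$.

(b) For lazy simple random walk on $\{0,1\}^n$, whose true rate is $1-1/n$, we have $\rho^*_{\rm opt}\ge1-(1+1/n)2^{-n}$.

(c) Let $P$ have stationary law $\Pi$, and let $d$ be the total variation distance between $\Pi(dx)P(x,dy)$ and $\Pi\otimes\Pi$. Then $\rho^*_{\rm opt}(P^{\otimes n})\ge1-e^{-2nd^2/9}$.

For the chain in (a), [QH] prove convergence to $1$ without a rate, and obtain $0.922$ at $n=10$. Part (a) gives $242/243>0.9958$.

The next theorem closes the gap in (2).

**Theorem 2.** Let $\varepsilon<1$ and $k=\lfloor\alpha\rfloor$. Define $\vartheta\in[0,1)$ by $(1-\vartheta)\lambda^{1-k}+\vartheta\lambda^{-k}=M$. Let $\hat\rho\in(0,1)$ be the solution of

$$(1-\varepsilon)\big[(1-\vartheta)\hat\rho^{-k}+\vartheta\hat\rho^{-k-1}\big]=1.\tag{3}$$

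For $\varepsilon=1$ put $\hat\rho=0$. Then

$$\rho_{\rm pos}=\max\{\lambda,\hat\rho\}.$$

If $\varepsilon<1$, $K>\lambda+\varepsilon$ and $\alpha\notin\mathbb Z$, both inequalities in (2) are strict.

For the other two classes, define

$$\eta=\frac{(1-\lambda K)_+}{1-\lambda},\qquad \zeta=\varepsilon(\varepsilon\beta+\eta),\qquad \ell=\frac{1-\lambda}{1-\lambda/K},\qquad \Gamma=\frac1{m^2}\min\Big\{1-\lambda,\ \frac{\zeta}{m}\Big\}.$$

Note that $\zeta\le2\varepsilon$, that $1-\lambda\le\ell\le1$, and that $\eta=0$ exactly when $m\ge2$.

**Theorem 3.**

(a) For all parameters,

$$\tfrac1{116}\min\{1-\rho_{\rm pos},\ \zeta\ell\}\ \le\ 1-\rho_{\rm rev}\ \le\ \min\{1-\rho_{\rm pos},\ 32\,\zeta\ell\}.$$

(b) For all parameters, $\rho_{\rm all}\le e^{-\Gamma/6000}$. If $\varepsilon\beta\le1/2$, then also $1-\rho_{\rm all}\le10^8\,\Gamma$.

In particular, as $\varepsilon\to0$ the gap $1-\rho_{\rm all}$ has order $\varepsilon^2$ if $K\ge1/\lambda$, and order $\varepsilon$ if $K<1/\lambda$. The constants are not optimized. I do not determine the order of $1-\rho_{\rm all}$ when $\varepsilon\beta>1/2$.

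Since $\Pi(C)\ge1/m$ [QH, Theorem 7], part (b) gives a second chain-specific obstruction. For a non-reversible chain, a certificate with $\Pi(C)\le1/2$ and $\varepsilon\beta\le1/2$ yields a gap of at most $10^8\varepsilon^2\beta\,\Pi(C)^3$.

The extremal chains for (2) and Theorem 2 are slow only on a $\Pi$-null set, where reversibility imposes nothing. For the $L^2$ rate the answer is quite different. Let $\rho_2(P)$ be the norm of $P$ on mean-zero functions in $L^2(\Pi)$. It equals $\rho_*(P)$ for finite irreducible reversible chains.

**Theorem 4.** Every positive kernel with a certificate satisfies

$$\rho_2(P)\ \le\ \max\Big\{\lambda,\ 1-\frac{\varepsilon(1-\lambda)}{1-\lambda/M}\Big\}\ \le\ 1-\varepsilon(1-\lambda).\tag{4}$$

If $K>1$ and $\varepsilon<1$, the middle expression is the supremum of $\rho_2$ over irreducible positive chains with these parameters and at most four states. The middle expression is always at least $1-\varepsilon\Pi(C)$, so it too obeys the barrier of Theorem 1.

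As $K\to\infty$ with $\lambda$ and $\varepsilon<1$ fixed, the gap in (2) has order $1/\log K$, and that of [TM] has order $1/K$. The gap in (4) stays at least $\varepsilon(1-\lambda)$.

## 3. Preliminaries

Fix a certificate. Write $p=\Pi(C)>0$, $\Pi_C=\Pi(\cdot\mid C)$ and $\tau=\min\{n\ge1:X_n\in C\}$. We use two standard facts, [Ba, Proposition 4.1] and Kac's formula:

$$\mathbb E_x\lambda^{1-\tau}\le K\quad(x\in C),\qquad \mathbb E_{\Pi_C}\tau=1/p.\tag{5}$$

Off $C$ we have $\lambda V\ge PV\ge1$. Hence $K\ge P(x,C)+\lambda^{-1}P(x,C^c)$ for $x\in C$. Together with the minorization and stationarity, this gives

$$P(x,C)\ge\max\{\eta,\varepsilon\beta\}\quad(x\in C),\qquad \Pi\ge\varepsilon p\,\nu.\tag{6}$$

Inner products and norms of functions are those of $L^2(\Pi)$. If $P$ is reversible, integrate the inequality

$$2|f(x)f(y)|\le f(x)^2\frac{V(y)}{V(x)}+f(y)^2\frac{V(x)}{V(y)}$$

against $\Pi(dx)P(x,dy)$. This gives the familiar Lyapunov inequality (compare [TM]):

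$$|\langle f,Pf\rangle|\le\int f^2\,\frac{PV}V\,d\Pi\le\lambda\|f1_{C^c}\|^2+K\|f1_C\|^2.\tag{7}$$

In particular, the self-adjoint operator $D=1_{C^c}P1_{C^c}$ has norm at most $\lambda$. If $P$ is positive, applying positivity to $f-\Pi f$ gives

$$\langle f,Pf\rangle\ge(\Pi f)^2.\tag{8}$$

### Three test chains

On a finite space, $\rho_*\ge|w|$ for every eigenvalue $w\ne1$. A *countdown state* $j\ge1$ moves to $j-1$ with probability one and has $V(j)=\lambda^{-j}$. In all examples $V=1$ on $C$. The first two examples adapt those of [QH], and the third is from [Ba, §3.1].

**(E1)** Let $*$ be absorbing. Let a second state $y$ stay put with probability $t<\lambda$ and otherwise move to $*$. Take $C=\{*\}$, $\nu=\delta_*$ and $V(y)=(1-t)/(\lambda-t)$. The chain is positive because $\Pi=\delta_*$, and it has eigenvalue $t$. Hence $\rho_{\rm pos}\ge\lambda$.

**(E2)** Let $\varepsilon<1$, and let $a_1,\dots,a_n\ge0$ satisfy

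$$\sum_j a_j=1-\varepsilon,\qquad \varepsilon+\sum_j a_j\lambda^{1-j}\le K.$$

Use an absorbing state $*$, a state $0$, and countdown states $1,\dots,n-1$. From $0$, move to $*$ with probability $\varepsilon$ and to $j-1$ with probability $a_j$. This chain is positive and has a certificate with $C=\{*,0\}$ and $\nu=\delta_*$.

The positive root $w$ of $\sum a_jw^{-j}=1$ is an eigenvalue, with eigenfunction $f(j)=w^{-j}$, $f(*)=0$. Hence

$$\sum_ja_j\rho^{-j}<1\qquad\text{for every }\rho>\rho_{\rm pos}.\tag{9}$$

Taking $n=1$ shows that $\rho_{\rm pos}\ge1-\varepsilon$.

**(E3)** Let $j\ge1$ and $0\le h\le1-\varepsilon\beta$, with $1-h+h\lambda^{-j}\le K$. Use $C=\{0\}$ and countdown states $1,\dots,j$. From $0$, stay put with probability $1-h$ and move to $j$ with probability $h$. Let $\nu$ put mass $\min\{1,(1-h)/\varepsilon\}\ge\beta$ at $0$ and the rest at $j$. This is a certificate.

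The transition matrix has determinant $\pm h$, so one of its $j$ eigenvalues other than $1$ has modulus at least $h^{1/j}$. Thus $\rho_{\rm all}\ge h^{1/j}$. For $j=1$ the chain is reversible, so $\rho_{\rm rev}\ge h$.

## 4. Proof of Theorem 1 and the Corollary

Fix a certificate of $P$. Let $\rho<1$ exceed the optimal bound for the class of $P$ at these parameters. By (E1), $\rho>\lambda$. It suffices to prove that $1-\rho\le\varepsilon p$.

Put $c_j=\mathbb P_{\Pi_C}(\tau>j)$. By (5) and (6),

$$c_0=1,\qquad c_1\le1-\varepsilon\beta,\qquad \sum_{j\ge0}c_j=1/p.$$

We build test chains from this return-time law.

**Step 1: $c_j\le\rho^j$ for all $j$.** For $j\ge1$, (5) gives $1-c_j+c_j\lambda^{-j}\le K$. So (E3) applies with $h=c_j$. If $P$ is not reversible, then $c_j\le\rho_{\rm all}^j\le\rho^j$, as claimed.

Suppose that $P$ is reversible, and let $u=1_{C^c}$. For $j\ge1$, reversibility and the spectral theorem for $D$ give

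$$pc_j=\langle1_C,PD^{j-1}u\rangle=\langle(I-D)u,D^{j-1}u\rangle\le\lambda^{j-1}\langle(I-D)u,u\rangle=\lambda^{j-1}pc_1 .$$

It remains to show that $c_1\le\rho$.

* If $P$ is not positive, (E3) gives $c_1\le\rho_{\rm rev}<\rho$.
* If $P$ is positive, (8) with $f=1_C$ gives $c_1\le1-p$. Also, (7) and (8) with $f=u$ give $1-p\le\lambda<\rho$.

**Step 2.** If $\varepsilon=1$, summing Step 1 gives $1/p\le1/(1-\rho)$, and we are done.

Let $\varepsilon<1$. Put $d_j=\min\{c_j,1-\varepsilon\}$, and let $J\ge1$ be the first index with $c_J\le1-\varepsilon$. For $n>J$ set

$$a_j=d_{j-1}-d_j\quad(1\le j<n),\qquad a_n=d_{n-1}.$$

These numbers sum to $1-\varepsilon$. The law $\varepsilon\delta_1+\sum a_j\delta_j$ gives mass at most $c_j$ to $(j,\infty)$, so it is stochastically dominated by the law of $\tau$ under $\mathbb P_{\Pi_C}$. By (5), the hypothesis of (E2) holds. Summation by parts in (9) gives

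$$1>d_0+\sum_{j=0}^{n-1}d_j(\rho^{-j-1}-\rho^{-j})=(1-\varepsilon)\rho^{-J}+(1-\rho)\sum_{j=J}^{n-1}c_j\rho^{-j-1}.$$

Multiply by $\rho^J$, use $\rho^{J-j-1}\ge1$, and let $n\to\infty$:

$$(1-\rho)\sum_{j\ge J}c_j\le\rho^J-1+\varepsilon .$$

Step 1 gives $(1-\rho)\sum_{j<J}c_j\le1-\rho^J$. Adding the two inequalities yields $(1-\rho)/p\le\varepsilon$. ∎

**Proof of the Corollary.** In each case we bound $\varepsilon_C\Pi(C)$.

(a) Let $f$ be the standard Gaussian density multiplied by $1_C$. Let $g(y)$ be the infimum over $x\in C$ of the transition density from $x$ to $y$. By continuity the infimum may be taken over a countable dense subset of $C$, so $\varepsilon_C\le\int g$.

The product $f(x)g(y)$ is at most the stationary joint density. Therefore

$$f(x)g(-y)\le(\pi\sqrt3)^{-n}e^{-\frac23(|x|^2+|y|^2+x\cdot y)}\le H\Big(\frac{x+y}2\Big)^2,\qquad H(v):=(\pi\sqrt3)^{-n/2}e^{-|v|^2}.$$

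By the Prékopa–Leindler inequality, this pointwise bound implies $\int f\int g\le(\int H)^2=3^{-n/2}$.

(b) A singleton has $\varepsilon_C\Pi(C)=2^{-n}$. Two distinct rows of the transition matrix overlap in mass at most $1/n$, so $\varepsilon_C\le1/n$ when $|C|\ge2$. If $\varepsilon_C>0$, then $C$ lies in a Hamming ball of radius one, so $|C|\le n+1$.

(c) Put $\omega(dx,dy)=\Pi(dx)P(x,dy)$. Given a certificate for $P^{\otimes n}$, let $p=\Pi^{\otimes n}(C)$ and $\mu=\Pi^{\otimes n}(\cdot\mid C)$. Then $\varepsilon p\,\mu\otimes\nu\le\omega^{\otimes n}$. Relative entropy with respect to a product measure is superadditive, so

$$\log\frac1{\varepsilon p}\ge{\rm KL}(\mu\otimes\nu\,\|\,\omega^{\otimes n})\ge\sum_{i=1}^n{\rm KL}(\mu_i\otimes\nu_i\,\|\,\omega),$$

where $\mu_i,\nu_i$ are the coordinate marginals.

Let $t_i=d_{\rm TV}(\mu_i\otimes\nu_i,\omega)$. Both $\mu_i$ and $\nu_i$ are within $t_i$ of $\Pi$, so $d\le3t_i$. By Pinsker's inequality, each summand is at least $2d^2/9$. ∎

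## 5. Regeneration and proof of Theorem 2

Let $S=P-\varepsilon1_C\otimes\nu$, a sub-Markov kernel. The usual regeneration time $T$ satisfies

$$\mathbb P_\mu(T>n)=\mu S^n1,\qquad \mathbb P_\mu(T=n)=\varepsilon\mu S^{n-1}1_C.$$

Put $b_n=\mathbb P_\nu(T=n)$ and $b(z)=\sum_{n\ge1} b_nz^n$. Note that $\nu V\le K/\varepsilon<\infty$. Write $\bar\rho=\max\{\lambda,\hat\rho\}$.

**Lemma 5.** $S^n1\le\bar\rho^{\,n}V$ for all $n$.

*Proof.* Let $\phi$ be the piecewise linear function on $[1,\infty)$ with nodes $\phi(\lambda^{-j})=\bar\rho^{-j}$, $j\ge0$. It interpolates the concave power $v^{\log\bar\rho/\log\lambda}$. So $\phi$ is concave and increasing, and $1\le\phi(v)\le v$. Moreover $\phi(\lambda v)=\bar\rho\,\phi(v)$ for $v\ge1/\lambda$.

Off $C$, Jensen's inequality gives $S\phi(V)\le\phi(\lambda V)=\bar\rho\,\phi(V)$.

On $C$, the measure $S(x,\cdot)$ has mass $1-\varepsilon$, and $SV\le K-\varepsilon$. If $\varepsilon=1$ this measure vanishes. Otherwise Jensen's inequality and (3) give

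$$S\phi(V)\le(1-\varepsilon)\phi(M)=(1-\varepsilon)\big[(1-\vartheta)\bar\rho^{1-k}+\vartheta\bar\rho^{-k}\big]\le\bar\rho.$$

Thus $S\phi(V)\le\bar\rho\,\phi(V)$ everywhere. Iterating proves the lemma. ∎

The next lemma is the standard renewal reduction. Part (ii) is the argument of [Ba, Theorem 3.3].

**Lemma 6.** Suppose that $r>1$ and $S^n1\le r^{-n}V$ for all $n$.

(i) If $z=1$ is the only solution of $b(z)=1$ in $|z|<r$, then $\rho_*(P)\le1/r$.

(ii) If $P$ is reversible, $|z|<r$ and $b(z)=1$, then $1/z$ lies in the $L^2(\Pi)$ spectrum of $P$.

*Proof.* Decomposing at regenerations gives, for $|z|<1$ and any initial law $\mu$,

$$\sum_{n\ge0}z^n\mu P^n=\sum_{n\ge0}z^n\mu S^n+\frac{\mathbb E_\mu z^T}{1-b(z)}\sum_{n\ge0}z^n\nu S^n.\tag{10}$$

(i) Take $\mu=\delta_x$. The right side is meromorphic in $|z|<r$, with values in the Banach space of complex measures. Its only pole is at $1$, and this pole is simple because $b'(1)>0$. Subtract the polar part $\Pi'/(1-z)$. Cauchy's estimates give $\|\delta_xP^n-\Pi'\|_{\rm TV}=O(s^{-n})$ for every $1<s<r$. Necessarily $\Pi'=\Pi$.

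(ii) By (6), $g=d\nu/d\Pi$ is bounded. Taking $\mu=\nu$ in (10) and evaluating on $C$ gives

$$(1-b(z))\big(1+\varepsilon z\langle (I-zP)^{-1}1_C,g\rangle\big)=1\qquad(|z|<1).$$

The set of $z$ with $|z|<r$ and $I-zP$ invertible is open. It is connected, because it contains the unit disc and all non-real points of $|z|<r$. The identity extends to this set, so $b\ne1$ there. ∎

**Proof of Theorem 2.** Let $P$ be positive, and take $r=1/\bar\rho$. By Lemmas 5 and 6(ii), every solution of $b(z)=1$ in $|z|<r$ is a positive real number. Since $b$ is strictly increasing on $(0,r)$, the only solution is $z=1$. Lemma 6(i) gives $\rho_{\rm pos}\le\bar\rho$.

The reverse inequality follows from (E1), and from (E2) with $a_k=(1-\varepsilon)(1-\vartheta)$, $a_{k+1}=(1-\varepsilon)\vartheta$ and all other $a_j=0$.

For strictness, note that the left side of (3), evaluated at $\lambda$, is $(K-\varepsilon)/\lambda$. So $K>\lambda+\varepsilon$ implies $\hat\rho>\lambda$. If also $\alpha\notin\mathbb Z$, then $\vartheta>0$, and (3) gives $\hat\rho^k>1-\varepsilon$. Strict concavity of the interpolated power gives $\hat\rho=(1-\varepsilon)\phi(M)<(1-\varepsilon)\hat\rho^{1-\alpha}$, that is, $\hat\rho^\alpha<1-\varepsilon$. ∎

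## 6. Proof of Theorem 3(a)

### 6.1 The spectrum stays away from $-1$

Let $P$ be reversible and let $f\in L^2(\Pi)$ be real. Put $c=\nu f$ and

$$\mathcal F=\langle f,(I+P)f\rangle=\tfrac12\iint(f(x)+f(y))^2\,\Pi(dx)P(x,dy).$$

The minorization gives

$$2\mathcal F\ge\varepsilon\int_C(f+c)^2d\Pi+\varepsilon p\int(f-c)^2d\nu.\tag{11}$$

Since $\Pi\ge\varepsilon p\nu$ and $(f+c)^2+(f-c)^2\ge2c^2$, it follows that $\varepsilon^2\beta pc^2\le\mathcal F$.

Next use the identity

$$2c=(f(x)+c)+(f(y)+c)-(f(x)+f(y)).$$

Square it and integrate against $\Pi(dx)P(x,dy)$ restricted to $C\times C$. By (6), this measure has mass at least $\eta p$. Both of its marginals are at most $\Pi|_C$. So (11) gives

$$4\eta pc^2\le3(4\mathcal F/\varepsilon+2\mathcal F)\le18\mathcal F/\varepsilon.$$

Combining the two estimates, $\zeta pc^2\le\frac{11}2\mathcal F$. Since $\zeta\le2\varepsilon$,

$$\|f1_C\|^2\le2\|(f+c)1_C\|^2+2pc^2\le\frac{4\mathcal F}\varepsilon+\frac{11\mathcal F}\zeta\le\frac{19\mathcal F}\zeta.\tag{12}$$

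We pass from $C$ to the whole space in two ways. First, (7) gives

$$(1-\lambda)\|f\|^2\le\mathcal F+(K-\lambda)\|f1_C\|^2.$$

Second, since $\|D\|\le\lambda$ and $0\le I+P\le2$,

$$(1-\lambda)\|f1_{C^c}\|^2\le\langle f1_{C^c},(I+P)(f1_{C^c})\rangle\le2\mathcal F+4\|f1_C\|^2 .$$

Hence $(1-\lambda)\|f\|^2\le2\mathcal F+\min\{5,K-\lambda\}\|f1_C\|^2$. Considering $K\le6$ and $K>6$ separately shows that the minimum is at most $6(1-\lambda/K)$. By (12),

$$\|f\|^2\le\Big(\frac2{1-\lambda}+\frac{114}{\zeta\ell}\Big)\mathcal F .$$

So the spectrum of $P$ lies in $[-1+\delta,1]$, where $\delta=\min\{1-\lambda,\zeta\ell\}/116$.

As in the proof of Theorem 2, Lemmas 5 and 6 now give $\rho_*(P)\le\max\{\rho_{\rm pos},1-\delta\}$. Since $1-\lambda\ge1-\rho_{\rm pos}$, the left inequality of Theorem 3(a) follows.

### 6.2 Nearly bipartite chains

We must show that $1-\rho_{\rm rev}\le32\zeta\ell$. Two cases are immediate.

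* If $\varepsilon\beta>1/2$, then $\zeta>1/4$, and (E1) gives $1-\rho_{\rm rev}\le1-\lambda\le4\zeta\ell$.
* If $\eta>1/2$, then $K<1/\lambda$, so $\ell\ge1/2$. Then (E2) gives $1-\rho_{\rm rev}\le\varepsilon\le4\zeta\ell$.

So assume $q:=\max\{\varepsilon\beta,\eta\}\le1/2$. Put

$$v=\max\{K,1/\lambda\},\qquad s=\frac{\lambda(v\lambda-1)}{v-\lambda}\ge0,\qquad\text{so that}\quad 1-s=\frac{1-\lambda^2}{1-\lambda/v}\le2\ell .$$

There are two states outside $C$, called $1$ and $2$. State $2$ moves to $1$. State $1$ moves to $2$ with probability $s$, and otherwise into $C$.

Take $V=1$ on $C$, $V(1)=v$ and $V(2)=v/\lambda$. The drift inequality is then an equality off $C$. On $C$ it holds provided that $P(x,C)\ge\eta$ and $P(x,2)=0$, because $\eta+(1-\eta)v=K$.

Define the rows on $C$, and weights $w_x$, as follows.

* If $\varepsilon>1/2$, take $C=\{0\}$, $w_0=1$ and $P(0,\cdot)=q\delta_0+(1-q)\delta_1$. Choose $\nu$ as in (E3).
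* If $\varepsilon\le1/2$, take $C=\{0,y\}$, $w_0=1$, $w_y=q/(1-\varepsilon)$ and
$$\nu=\beta\delta_y+(1-\beta)\delta_1,\qquad P(0,\cdot)=q\delta_y+(1-q)\delta_1,\qquad P(y,\cdot)=\varepsilon\nu+(1-\varepsilon)\delta_0 .$$

In both cases the minorization holds and $P(x,C)\ge\eta$ on $C$. Complete the chain by setting

$$w_1=\frac1{1-s}\sum_{x\in C}w_xP(x,1),\qquad w_2=sw_1,\qquad P(1,x)=\frac{w_xP(x,1)}{w_1}\quad(x\in C).$$

It is reversible with respect to the weights $w$. The total weight is at least $w_1\ge1/(4\ell)$.

Let $f=1$ on $\{0,2\}$ and $f=-1$ elsewhere. Sum $w_xP(x,x')$ over ordered pairs with $f(x)=f(x')$. In the first case the sum is $q\le2\zeta$. In the second it is at most $2\varepsilon w_y\le4\zeta$. Hence

$$\langle f,(I+P)f\rangle\le2\cdot4\zeta\cdot4\ell=32\zeta\ell,\qquad\|f\|=1.$$

So some eigenvalue is at most $-1+32\zeta\ell$. This proves the claim when $32\zeta\ell<1$, and otherwise the claim is trivial. ∎

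## 7. Proof of Theorem 3(b)

### 7.1 A zero-free disc

In this subsection $\mathbb P$ and $\mathbb E$ refer to the chain started from $\nu$. Put

$$N=m/\varepsilon,\qquad\gamma_0=\min\{\kappa,1/(3N)\}.$$

Since $\kappa\ge1-\lambda$ and $\zeta\le2\varepsilon$, we have $\gamma_0\ge m^2\Gamma/6$.

**Lemma 7.** For $0\le\gamma\le\gamma_0$ we have $S^n1\le e^{-\gamma n}V$ and $b(e^\gamma)-1\le2\gamma N$. Moreover,

$$\mathbb ET\le N,\qquad\mathbb E[T^2e^{\gamma_0T/2}]\le6N/\gamma_0.$$

*Proof.* Let $W=V^{\gamma/\kappa}$, $r=e^\gamma$ and $d=e^{\gamma m}-1$. Since $\gamma m\le\varepsilon/3$, we have $d/\varepsilon\le1.2\gamma N\le0.4$.

By Jensen's inequality, $rPW\le W$ off $C$ and $rPW\le1+d$ on $C$. Therefore

$$rSW+(\varepsilon r\,\nu W-d)1_C\le W.$$

The coefficient of $1_C$ is positive, so $S^n1\le r^{-n}W\le r^{-n}V$. Iterating the display and integrating against $\nu$ gives

$$b(r)=\varepsilon r\sum_{n\ge0}r^n\nu S^n1_C\le\frac{\varepsilon r\,\nu W}{\varepsilon r\,\nu W-d}\le\frac1{1-d/\varepsilon}\le1+2\gamma N .$$

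Letting $\gamma\downarrow0$ in $b(e^\gamma)\le(1-d/\varepsilon)^{-1}$ gives $\mathbb ET\le N$.

Finally, $2\sinh(x/2)\ge x+x^3/24\ge x^2/3$ for $x\ge0$. Thus $x^2e^{x/2}\le3(e^x-1)$. Apply this with $x=\gamma_0T$ and take expectations. ∎

We show that every solution $z\ne1$ of $b(z)=1$ with $|z|\le e^{\gamma_0/2}$ has $|z|\ge e^{\Gamma/6000}$. Since $\Gamma/6000\le\gamma_0/2$, Lemma 6(i) then gives $\rho_{\rm all}\le e^{-\Gamma/6000}$.

Such a solution has $|z|\ge1$ and is not a positive real number. After complex conjugation if necessary, write $z=e^{\gamma+i\theta}$ with $0\le\gamma\le\gamma_0/2$ and $0<\theta\le\pi$. The real and imaginary parts of $b(z)=1$ give

$$\Delta:=\mathbb E[e^{\gamma T}(1-\cos\theta T)]=b(e^\gamma)-1\le2\gamma N,\qquad \mathbb E[e^{\gamma T}\sin\theta T]=0.\tag{13}$$

We will use the inequalities $b_n\le\varepsilon\,\mathbb P(T\ge n)$, and $1-\cos x\ge x^2/5$ for $|x|\le\pi$.

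**Case 1: $\theta\le1/(4N)$.** The events $\{T<1/(4\varepsilon)\}$ and $\{T>4N\}$ each have probability at most $1/4$. Outside them, $\theta T\le1$ and $\sin\theta T\ge\theta/(5\varepsilon)$. By (13), the Cauchy–Schwarz inequality and Lemma 7,

$$\begin{aligned}
\frac\theta{10\varepsilon}&\le\mathbb E[e^{\gamma T}\sin\theta T;\ \theta T\le\pi]\le\mathbb E[e^{\gamma T}|\sin\theta T|;\ \theta T>\pi]\\
&\le\frac\theta\pi\,\mathbb E[Te^{\gamma T}|\sin\theta T|]\le\frac\theta\pi\,(2\Delta)^{1/2}\Big(\frac{6N}{\gamma_0}\Big)^{1/2}.
\end{aligned}$$

Using $\Delta\le2\gamma N$, we obtain $\gamma\ge\pi^2\gamma_0/(2400m^2)\ge\Gamma/1500$.

**Case 2: $1/(4N)<\theta\le1/(10m)$.** Put $L=2\pi/\theta$ and $u=1/(10m\theta)$. Then $1\le u\le0.4/\varepsilon$ and $u\le L/2$.

For $j\ge1$, the window $[jL-u,jL+u]$ contains at most $3u$ integers. Each has probability at most $\varepsilon\,\mathbb P(T\ge jL/2)$. Therefore

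$$\mathbb P\big({\rm dist}(T,L\mathbb Z)\le u\big)\le\varepsilon u+3u\varepsilon\sum_{j\ge1}\mathbb P(T\ge jL/2)\le0.4+\frac{6u\varepsilon N}L=0.4+\frac{0.3}\pi<\frac12 .$$

Outside this event, $1-\cos\theta T\ge1/(500m^2)$. So $\Delta\ge1/(1000m^2)$, and (13) gives $\gamma\ge\varepsilon/(2000m^3)\ge\Gamma/4000$.

**Case 3: $\theta>1/(10m)$.** We have $b_1=\varepsilon\nu(C)\ge\varepsilon\beta$ and $b_1(1-\cos\theta)\le\Delta$.

By (6), $S1_C\ge(\eta-b_1)_+1_C$. Hence $b_{n+1}\ge(\eta-b_1)_+b_n$. The triangle inequality in $\mathbb C$ gives

$$1-\cos\theta\le2(1-\cos n\theta)+2(1-\cos(n+1)\theta).$$

Multiply by $(\eta-b_1)_+b_n$, which is at most $\min\{b_n,b_{n+1}\}$, and sum over $n$. This gives $(\eta-b_1)_+(1-\cos\theta)\le4\Delta$.

Since $\varepsilon\beta+\eta\le2b_1+(\eta-b_1)_+$, we conclude that

$$\frac{\varepsilon\beta+\eta}{500m^2}\le6\Delta\le12\gamma N.$$

Thus $\gamma\ge\zeta/(6000m^3)\ge\Gamma/6000$. This completes the proof of the upper bound on $\rho_{\rm all}$.

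### 7.2 Nearly periodic chains

Let $0<q<1$, $q\le\sigma\le1$ and $h=1-q$. Use $C=\{0,y\}$ and countdown states $1,\dots,n-1$, with

$$P(0,\cdot)=q\delta_y+h\delta_{n-1},\qquad P(y,\cdot)=q\delta_y+(\sigma-q)\delta_{n-1}+(1-\sigma)\delta_{n-2}.$$

For $\sigma=1$ this is essentially Baxendale's example. The new move to $n-2$ makes up for the step spent at $y$. It produces the second factor of $\varepsilon$.

**Lemma 8.** If $nh\ge70$, this chain has an eigenvalue $w\ne1$ with $1-|w|\le100\,\sigma q/(n^3h^2)$.

*Proof.* Put $a=\sigma q$ and $\Psi(w)=(1-w)/(w-q)$. Any nonzero solution of

$$w^n=1+a\Psi(w)\tag{14}$$

is an eigenvalue. Direct substitution verifies the eigenfunction $f(j)=w^{-j}$, $f(y)=1+(1-\sigma)(w-1)w^{-n}$.

For complex $u$ with $|u|\le1/4$, let $w(u)=e^{(2\pi i+u)/n}$. Then $w(u)\ne1$, $|1-w(u)|\le7/n$ and $|w(u)-q|\ge h/2$. Hence $|a\Psi(w(u))|\le14/(nh)\le1/5$.

So $u\mapsto\log(1+a\Psi(w(u)))$ maps the disc $|u|\le1/4$ continuously into itself. By Brouwer's theorem it has a fixed point, which gives a solution $w$ of (14).

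Since $w$ is an eigenvalue of a stochastic matrix, ${\rm Re}(1-w)\ge0$. The identity

$$\Psi(w)=\frac{1-w}h+\frac{(1-w)^2}{h(w-q)}$$

then gives ${\rm Re}\,\Psi(w)\ge-98/(nh)^2$. Thus $|w|^n\ge1-x$, where $x=98a/(nh)^2\le0.02$. Finally, $1-|w|\le-\frac1n\log(1-x)\le x/(0.98n)$. ∎

Now assume $\varepsilon\beta\le1/2$. If $m\le141$, Theorem 3(a) already gives

$$1-\rho_{\rm all}\le\min\{1-\lambda,32\zeta\}\le32\cdot141^3\,\Gamma\le10^8\,\Gamma.$$

Let $m>141$, so that $\zeta=\varepsilon^2\beta$. Take $\sigma=\varepsilon$, $q=\varepsilon\beta$, $n=\lfloor m\rfloor$ and $\nu=\beta\delta_y+(1-\beta)\delta_{n-1}$. On $C$ we have $PV\le\lambda^{1-n}\le K$, so this is a certificate. Since $h\ge1/2$, Lemma 8 gives

$$1-\rho_{\rm all}\le400\zeta/n^3\le500\zeta/m^3.\tag{15}$$

If $\log K\ge1$, then $1-\lambda\ge\kappa/(1+\kappa)\ge1/m$. In that case $\Gamma=\zeta/m^3$, and we are done.

If $\log K<1$, then $\kappa<1/140$. Take instead $\sigma=1$, $h=\frac12\log K$ and $n=\lceil1/\kappa\rceil$. Then $nh\ge(m-1)/2\ge70$, and on $C$ we have $PV\le1+h(e-1)\le K$. The two rows on $C$ coincide, and $q\ge1/2\ge\varepsilon\beta$. So $\nu$ can be chosen as in (E3), supported on $\{y,n-1\}$. Lemma 8 gives

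$$1-\rho_{\rm all}\le\frac{400\kappa}{(m-1)^2}\le\frac{500(1-\lambda)}{m^2}.$$

Together with (15), this yields $1-\rho_{\rm all}\le500\,\Gamma$. ∎

## 8. Proof of Theorem 4

We use the standard description of the chain watched on $C$ as a Schur complement. On $L^2(\Pi|_C)\oplus L^2(\Pi|_{C^c})$, write

$$P=\begin{pmatrix}A&B\\B^*&D\end{pmatrix},\qquad0\le D\le\lambda.$$

For $\lambda<s\le1$, put $Q_s=A+B(s-D)^{-1}B^*$. Expanding the inverse gives

$$Q_sg(x)=\mathbb E_x[s^{1-\tau}g(X_\tau)].$$

We need two properties of these operators.

* $Q_s-Q_1$ is self-adjoint and is given by a non-negative kernel. By (5), its row sums are at most $K-1$. Hence $\|Q_s-Q_1\|\le K-1$.
* $Q_1$ is a reversible Markov kernel on $C$. All its rows dominate $\varepsilon$ times the law of the first entrance into $C$, at a time $\ge0$, of the chain started from $\nu$. Doeblin's bound gives $\|Q_1^ng\|_\infty=O((1-\varepsilon)^n)$ for bounded mean-zero $g$. By the spectral theorem and density, $Q_1$ has norm at most $1-\varepsilon$ on mean-zero functions.

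**Upper bound.** Suppose that $\lambda<\rho<\rho_2(P)$. By positivity there is a unit vector $f_0\perp1$ with $\langle f_0,Pf_0\rangle>\rho$. The quadratic form of $P-\rho$ is then positive definite on the span of $1$ and $f_0$.

Choose $f\ne0$ in this span with $\int_Cf\,d\Pi=0$, and put $g=f1_C$. Completing the square in $f1_{C^c}$ gives

$$0<\langle f,(P-\rho)f\rangle\le\langle g,(Q_\rho-\rho)g\rangle.$$

So $g\ne0$, and we normalize to $\|g\|=1$. The function $H(s)=\langle g,Q_sg\rangle$ satisfies

$$H(\rho)>\rho,\qquad H(1)\le1-\varepsilon,\qquad H(s)-H(1)\le K-1.\tag{16}$$

Let $\mu$ be the spectral measure of $D$ at the vector $B^*g$. For $\delta>0$, positivity of $P$ at the vector $(g,-(D+\delta)^{-1}B^*g)$ gives

$$\langle g,Ag\rangle\ge\int\frac{\mu(dt)}{t+\delta}.$$

Hence $\mu\{0\}=0$ and $a_0:=\langle g,Ag\rangle-\int t^{-1}\mu(dt)\ge0$. It follows that

$$H(s)=\int_{[0,\lambda]}\frac{s(1-t)}{s-t}\,\omega(dt),\qquad\omega(dt):=a_0\delta_0(dt)+\frac{\mu(dt)}{t(1-t)}.$$

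The non-negative measure $\omega$ has mass $H(1)$. If $\varepsilon=1$, then $\omega=0$, which contradicts (16). So $\rho_2(P)\le\lambda$ in that case.

Let $\varepsilon<1$. Add mass $1-\varepsilon-H(1)$ to $\omega$ at $0$, normalize, and let $t$ have the resulting law. Then

$$(1-\varepsilon)\,\mathbb E\frac{s(1-t)}{s-t}=H(s)-H(1)+1-\varepsilon.$$

Put $U=(1-t)/(\lambda-t)$. Letting $s\downarrow\lambda$, and separately taking $s=\rho$, we obtain from (16)

$$\mathbb EU\le\frac M\lambda,\qquad\mathbb E\frac{1-t}{\rho-t}>\frac1{1-\varepsilon}.$$

With $\xi=(1-\rho)/(1-\lambda)\in(0,1)$ we have

$$\frac{1-t}{\rho-t}=\frac U{(1-\xi)U+\xi}.$$

This is concave and increasing in $U$. Jensen's inequality therefore gives $1-\xi+\xi\lambda/M<1-\varepsilon$, that is,

$$\rho<1-\frac{\varepsilon(1-\lambda)}{1-\lambda/M}.$$

Letting $\rho\uparrow\rho_2(P)$ proves (4).

**Sharpness.** Let $K>1$ and $\varepsilon<1$. Put $t=\lambda(M-1)/(M-\lambda)\in(0,\lambda)$, so that $1-t=(1-\lambda)/(1-\lambda/M)$.

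On the four-point path $y_-,x_-,x_+,y_+$, take $C=\{x_-,x_+\}$, let $\nu$ be uniform on $C$, and set

$$P(y_\pm,\cdot)=(1-t)\delta_{x_\pm}+t\delta_{y_\pm},\qquad P(x_\pm,\cdot)=\varepsilon\nu+(1-\varepsilon)P(y_\pm,\cdot).$$

This is an irreducible birth-and-death chain, so it is reversible. With $V(x_\pm)=1$ and $V(y_\pm)=M/\lambda$, the drift inequality is an equality everywhere.

The eigenvalues are $1$ and $\varepsilon t$ on even functions, and $0$ and $1-\varepsilon(1-t)$ on odd functions. So the chain is positive, and one of its eigenvalues is the second term of the maximum in (4).

For the first term, take (E1) with any $t\in(0,\lambda)$, and let $*$ move to $y$ with a small probability $\delta>0$. Since $K>1$ and $\varepsilon<1$, the certificate remains valid. The chain is irreducible and positive, with second eigenvalue $t-\delta$. This can be made arbitrarily close to $\lambda$.

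**Comparison with Theorem 1.** Apply (7) and (8) to $f=K^{-1}1_C+\lambda^{-1}1_{C^c}$. They give $(\Pi f)^2\le\Pi f$, so $\Pi f\le1$. This rearranges to $p\ge\ell$. Since $M\ge K$, the middle expression in (4) is at least $1-\varepsilon\ell\ge1-\varepsilon p$. ∎
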